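\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pz}{\mathbb{P}_0}
\newcommand{\1}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Dv}{Div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{The growth of collision clusters in the hard-sphere gas\\ at fixed density}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We determine the long-time growth exponent of the set of particles that a tagged sphere reaches through chains of collisions in the infinite hard-sphere gas. In every dimension $d\geq 2$, at every activity and in every translation-invariant Gibbs state, the size of this set at time $t$ is at least of order $t^d$ and at most of order $(t\log t)^d$, almost surely and in the mean. Earlier results concern either short times or the Boltzmann-Grad limit. We also prove that the cluster occupies a linearly expanding region with positive density, and we estimate the speed of expansion in terms of the pressure. No mixing property of the dynamics or of the state is used.
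\end{abstract}

\section{Introduction}

In the hard-sphere gas, balls of unit mass and unit diameter in $\R^d$, $d\geq2$, move according to
\[
	\dot x_i = v_i, \qquad \dot v_i = 0 \qquad \text{as long as } \ |x_i-x_j|>1 \ \text{ for all } j\neq i.
\]
When the spheres $i$ and $j$ touch, their velocities jump to
\begin{equation}\label{eq:collision}
	v_i^+ = v_i^- + qn, \quad v_j^+ = v_j^- - qn, \qquad \text{where } \ n := x_i-x_j \ \text{ and } \ q := (v_j^- - v_i^-)\cdot n\geq 0.
\end{equation}
Momentum and energy pass from one particle to another only through collisions, so it is natural to ask how many particles a given one reaches in time $t$.

The \emph{forward cluster} $\cF_i(t)$ consists of $i$ and of all $j$ for which there are particles $i=i_0,i_1,\dots,i_k=j$ and times $0<t_1<\dots<t_k\leq t$ such that $i_{l-1}$ and $i_l$ collide at time $t_l$. If $i$ carries an infection that is transmitted at every collision, then $\cF_i(t)$ is the infected population. The \emph{backward cluster}
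\[
	\cB_i(t) := \{ j : i \in \cF_j(t)\}
\]
is the set of particles that take part in the history of $i$.

The problem of finding the growth in time of these clusters was introduced by Aoki, Pulvirenti, Simonella and Tsuji~\cite{APST}. They regard the general case as hard and work in the Boltzmann-Grad limit, where they show that the mean size predicted by the Boltzmann equation grows exponentially. For the particle system in the same scaling, Pulvirenti and Simonella~\cite{PS} bound the mean size by $e^{Ct\log t}$. Here the density is fixed and $t\to\infty$. Kinetic theory does not apply in this regime and, to our knowledge, no lower bound that grows with $t$ was available.

Throughout, the initial configuration $\omega=\{(x_i,v_i)\}$ is distributed according to a translation-invariant Gibbs state $\mu$. That is, the positions form a hard-core Gibbs point process with some activity $z>0$, and the velocities are independent with the standard Gaussian density $\gamma$. Other temperatures are obtained by rescaling time. We write $\E$ for the expectation, $\rho$ for the density of particles and $U:=[0,1)^d$. If $G(\omega,i)$ is a translation-invariant function of a configuration and one of its particles, its mean for a tagged particle is
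\[
	\langle G\rangle := \frac1\rho\, \E \sum_i G(\omega,i)\,\1_U(x_i(0)),
\]
and $\Pz$ is the corresponding probability.

The main result identifies the growth exponent.

\begin{theorem}\label{thm:growth}
Let $d\geq 2$ and let $\mu$ be a translation-invariant Gibbs state with any activity. There exist $c,C>0$ such that, for all $t\geq 2$,
\[
	c\,t^d \leq \big\langle |\cB_i(t)|\big\rangle = \big\langle |\cF_i(t)|\big\rangle \leq C\,(t\log t)^d.
\]
Moreover, almost surely and for every particle $i$,
\[
	\liminf_{t\to\infty} \frac{|\cF_i(t)|}{t^d} > 0 \qquad\text{and}\qquad \limsup_{t\to\infty} \frac{|\cF_i(t)|}{(t\log t)^d} \leq C.
\]
In particular, $\log|\cF_i(t)|/\log t\to d$.
\end{theorem}

The substance of the theorem is the lower bound. The gas is in equilibrium at each instant, but we have no control of the correlations between distant times. Since the cluster is selected by the dynamics, it could a priori consist of atypical particles, for instance particles that rarely collide or that collide mostly with each other.

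The lower bound follows from a description of the cluster in the hyperbolic scaling. We say that two particles are in the same \emph{class} if they are joined by a finite sequence of collisions, taking place at any real times and in any order. A cluster never leaves its class. The next theorem says that, in a region of size $t$, it contains all but $o(t^d)$ of the particles of that class.

\begin{theorem}\label{thm:filling}
Under the assumptions of Theorem~\ref{thm:growth}, the following holds almost surely. For every class $\cC$ there exist $\rho_\cC>0$ and a nonempty, bounded, open, convex set $K_\cC\subset\R^d$ such that, for all $i\in\cC$ and $\varphi\in C_c(K_\cC)$,
\[
	\lim_{t\to\infty} \frac1{t^d}\sum_{j\in\cF_i(t)} \varphi\Big(\frac{x_j(t)}{t}\Big)
	= \lim_{t\to\infty} \frac1{t^d}\sum_{j\in\cC} \varphi\Big(\frac{x_j(t)}{t}\Big)
	= \rho_\cC \int\varphi\,dx.
\]
\end{theorem}

The set $K_\cC$, defined in~\eqref{eq:cone}, consists of the mean velocities at which positive conserved quantities are transported. The relevant example is $|v+k|^2$, which is twice the kinetic energy in a moving frame. It is nonnegative, it is passed on only along chains of collisions, and its mean current does not vanish, because the pressure does work in that frame.

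This gives an explicit speed. Let $P$ be the pressure tensor, that is, $\rho I$ plus the mean, per unit volume and time, of the sum of $q\,n\otimes n$ over all collisions. The pressure is $p:=\tr P/d\geq\rho$.

\begin{prop}\label{prop:speed}
For every unit vector $\xi\in\R^d$, with positive probability there is a class $\cC$ such that
\[
	\sup_{u\in K_\cC} u\cdot\xi \geq \frac{\xi\cdot P\xi}{\rho\sqrt d}\geq\frac1{\sqrt d}.
\]
Assume in addition that $\mu$ is ergodic under translations and invariant under rotations. Then, almost surely, every $K_\cC$ is a ball centered at the origin, and at least one of these balls has radius no less than $p/(\rho\sqrt d)$.
\end{prop}

The additional assumption holds at small activity, where the Gibbs state is unique~\cite{Ruelle}.

We leave three questions open. We do not know whether the logarithm in Theorem~\ref{thm:growth} can be removed. We do not prove that the whole cluster has a limit shape, and $K_\cC$ is only an inner bound. Lastly, we expect all particles to belong to a single class, but we prove only that every class has positive density.

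The proof of Theorem~\ref{thm:filling} has three parts. First, we show that any large-scale limit of clusters is the indicator function of a set that expands with all velocities in $K_\cC$. Hence, a cluster that is macroscopic at one large scale remains so at all larger scales. Second, we show that macroscopic clusters exist. Rather than follow one cluster, we partition the whole gas into cells, each contained in a forward cluster, so that equilibrium averages apply. The upper bound in Theorem~\ref{thm:growth} forces the cells to have a small total boundary. Conservation of momentum provides an isoperimetric inequality, and so most of the gas lies in large cells. Third, stationarity transfers the conclusion from one particle of a class to all the others.

The study of collision clusters goes back to Sinai~\cite{Sinai}, who constructed the dynamics of a dilute infinite gas by showing that, for short times, it splits into finite groups that do not interact. These groups ignore the order of the collisions. Their growth was studied numerically in~\cite{GKSZ,KLA}, and in the Boltzmann-Grad limit in~\cite{PSW,BGSS}. For anharmonic lattices, upper bounds on the spreading of a perturbation were derived from the invariance of the Gibbs state in~\cite{MPPT,BCDM}, and our upper bound follows that scheme. For independent random walks, Kesten and Sidoravicius~\cite{KS1,KS2} proved that an infection spreads linearly and has a limit shape; see also Baldasso and Teixeira~\cite{BT} for the zero range process. These proofs rely on the fresh randomness of the motion, which is absent here.

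Several of our tools are borrowed. The mass-momentum tensor of a hard-sphere system and the inequality in Theorem~\ref{thm:serre} are due to Serre~\cite{Serre1,Serre2}, who used them to bound from above the number of strong collisions in a finite system. Labelling a set of ancestors by its smallest random mark is a device of Cohen~\cite{Cohen} and Broder~\cite{Broder}. Random partitions whose boundary is controlled by the logarithm of a ratio of volumes come from~\cite{CKR,FRT}. The compactness step in Proposition~\ref{prop:limit} is the argument of Allard's strong constancy lemma~\cite{Allard}. That the classes of a stationary partition have densities is an observation of Burton and Keane~\cite{BK}.

\subsection*{Organization of the paper}
Section~\ref{sec:bounds} contains the upper bounds and the fact that every class is infinite. In Section~\ref{sec:currents} we introduce the conserved currents and analyze the large-scale limits of clusters. In Section~\ref{sec:large} we construct large clusters and complete the proofs of Theorems~\ref{thm:growth} and~\ref{thm:filling}. Proposition~\ref{prop:speed} is proved in Section~\ref{sec:speed}. Three equilibrium estimates are collected in the Appendix.

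\subsection*{The notion of solution}
A solution is a countable family of continuous, piecewise linear paths with $|x_i-x_j|\geq1$ and the following properties. Each bounded region of space-time is visited by finitely many paths. Each sphere has finitely many contacts in bounded time and never touches two others at once. The velocities, which we take right continuous, change only at contacts and according to~\eqref{eq:collision}.

We use the theorem of Alexander~\cite{Alexander}: on a set of configurations of full measure for every Gibbs state, there is a measurable flow $(\Phi_t)_{t\in\R}$ of solutions, which commutes with translations and preserves every Gibbs state. The law of the family of trajectories is therefore invariant under the shifts of $\R^{1+d}$.

\section{Bounds and the proof of the upper estimates}\label{sec:bounds}

\subsection*{The equilibrium identities}

The Gibbs property is equivalent to the Georgii-Nguyen-Zessin identity~\cite{NZ}: for measurable $g\geq0$,
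\begin{equation}\label{eq:GNZ}
	\E\sum_i g(x_i,v_i,\omega\setminus\{i\}) = z\,\E\iint g(x,v,\omega)\,\1_{\{|x-x_j|\geq1 \text{ for all } j\}}\,\gamma(v)\,dx\,dv.
\end{equation}
It implies that $\omega\neq\emptyset$ almost surely and, by iteration, that
\begin{equation}\label{eq:ruelle}
	\E\sum_{i_1,\dots,i_k \text{ distinct}} g(x_{i_1},v_{i_1},\dots,x_{i_k},v_{i_k}) \leq z^k\int g\,\prod_{l=1}^k\gamma(v_l)\,dx_l\,dv_l.
\end{equation}
In particular, almost surely, no collision occurs at a rational time and any $d+1$ of the initial velocities are affinely independent.

Translation invariance gives the mass transport identities (see, for example,~\cite{LT})
\begin{equation}\label{eq:transport}
	\E\sum_i G(\omega,i)\,\1_A(Y(\omega,i)) = \rho\,|A|\,\langle G\rangle
	\qquad\text{and}\qquad
	\Big\langle\sum_j g(\omega,i,j)\Big\rangle = \Big\langle\sum_j g(\omega,j,i)\Big\rangle.
\end{equation}
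Here $G,g\geq0$ are translation invariant, $A\subset\R^d$ is a Borel set, and $Y(\omega,i)\in\R^d$ is any point that is translated along with $\omega$. The first identity with $Y=x_i(t)$ shows that
\begin{equation}\label{eq:stationary}
	\text{the law of $G(\Phi_t\omega,i)$ under $\Pz$ does not depend on $t$.}
\end{equation}
The second one gives $\langle|\cB_i(t)|\rangle=\langle|\cF_i(t)|\rangle$.

Let $w(v):=1+|v|^2$. We check in the Appendix that
\begin{equation}\label{eq:rate}
	\Big\langle \sum \big(w(v_i^-)+w(v_j^-)\big)\Big\rangle<\infty,
\end{equation}
where the sum runs over the collisions of $i$ during $(0,1]$ and $j$ is the partner in the collision.

\subsection*{The short-time bounds}

Define
\[
	W(\omega):=\sup_A\Big(\sum_{x_i\in A}|v_i|-C_0|A|\Big)_+,
\]
where $A$ ranges over the finite connected unions of closed unit lattice cubes that contain $U$. Call a sequence $i_1,\dots,i_k$ of distinct particles \emph{tight} if, at time zero,
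\[
	x_{i_1}\in U \qquad\text{and}\qquad \sum_{l<k}\big(|x_{i_{l+1}}-x_{i_l}|-1\big)\leq\e k.
\]
The Appendix shows that $C_0>0$ and $\e\in(0,1)$ can be fixed so that
\begin{equation}\label{eq:static}
	\E\, e^{W}\leq2 \qquad\text{and}\qquad \mu(\text{there is a tight sequence of length } k)\leq Ce^{-k}.
\end{equation}
For a solution on $[0,\delta]$, let $\overline W$ be the time average of $W$ along it. We call the solution \emph{tame} if $\overline W<\infty$. This property does not change if $U$ is replaced by another lattice cube. For the flow $\Phi_t$, Jensen's inequality and the invariance of $\mu$ give $\E\,e^{\overline W}\leq2$.

\begin{lemma}\label{lem:short}
There exist $\delta,c,C>0$ with the following properties.

(i) There is a random variable $Z$, with $\mu(Z>r)\leq Ce^{-cr}$, such that $|x_j(s)-x_i(0)|\leq Z$ whenever $x_i(0)\in U$, $s\in[0,\delta]$ and $j\in\cF_i(s)$.

(ii) Almost every $\omega$ is the initial datum of exactly one tame solution on $[0,\delta]$.
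\end{lemma}

\begin{proof}
Consider two tame solutions on $[0,\delta]$, possibly identical, with the same initial datum and with averages $\overline W$ and $\overline W'$. A \emph{chain} is a sequence $i_1,\dots,i_k$ of distinct particles such that $x_{i_1}(0)\in U$ and consecutive particles collide in at least one of the two solutions. Let $D$ be the total length of the $2k$ trajectories of a chain.

These trajectories, together with $k-1$ unit segments joining colliding centers, form a connected set of length at most $D+k$. It is covered by a set $A$ as in the definition of $W$, with $|A|\leq C_1(D+k)$ and $C_1$ depending only on $d$. Therefore
\[
	D\leq\delta\big(2C_0C_1(D+k)+\overline W+\overline W'\big).
\]
Choosing $\delta$ so that $\delta(2C_0C_1+1)\leq\e/4$, we obtain
\begin{equation}\label{eq:D}
	D\leq\frac\e3\max\big(k,\overline W+\overline W'\big).
\end{equation}
The initial gap between two spheres that collide is at most the sum of the lengths of their trajectories. The gaps along the chain thus add up to at most $2D$, and the chain is tight if $k\geq\overline W+\overline W'$. Hence, for every chain,
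\begin{equation}\label{eq:k}
	k\leq\max\big(\overline W+\overline W',k_*\big),
\end{equation}
where $k_*$ is the largest length of a tight sequence. By~\eqref{eq:static}, $k_*$ has an exponential tail.

For (i), take both solutions to be $\Phi_t\omega$, let $Z$ be the supremum of $D+k$ over all chains, and use~\eqref{eq:D} and~\eqref{eq:k}.

For (ii), note that, for almost every $\omega$, $k_*$ is finite for every choice of the lattice cube $U$. The graph that joins two particles when they collide in one of the solutions is locally finite and, by~\eqref{eq:k}, contains no infinite self-avoiding path. Its components are therefore finite. On each component the two solutions solve the same finite hard-sphere system, and they agree by induction on the collision times.
\end{proof}

Applying (ii) on successive intervals of length $\delta$, we see that the flow commutes almost surely with time reversal and, if $\mu$ is rotation invariant, with each rotation. The law of the trajectories inherits these symmetries.

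\subsection*{The upper bounds}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:growth}]
Let $R(t)$ be the supremum of $|x_j(s)-x_i(0)|$ over all $s\in[0,t]$, all $i$ with $x_i(0)\in U$, and all $j\in\cF_i(s)$. Set $N:=\lceil t/\delta\rceil$ and fix $r\geq1$. Consider the translates of $Z$ associated with the times $0,\delta,\dots,(N-1)\delta$ and with the lattice cubes within distance $Nr$ of $U$. If none of them exceeds $r$, then $R(l\delta)\leq lr$ for all $l\leq N$, by induction. Hence
\[
	\mu\big(R(t)>Nr\big)\leq CN(Nr)^de^{-cr}.
\]
It follows that $\E R(t)^d\leq C(t\log t)^d$ for $t\geq2$. The Borel-Cantelli lemma along integer times and the monotonicity of $R$ also give $\limsup_{t\to\infty} R(t)/(t\log t)\leq C$ almost surely. Because of the hard core, $|\cF_i(t)|\leq C(1+R(t))^d$ when $x_i(0)\in U$. The same argument applies to every lattice cube.
\end{proof}

\subsection*{The absence of finite classes}

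\begin{lemma}\label{lem:infinite}
Almost surely, every class is infinite.
\end{lemma}

\begin{proof}
\textbf{Case one: classes with one particle.} Suppose that $i$ has no collision for $t\geq0$. Deleting it leaves a solution that starts from $\omega\setminus\{i\}$ and is tame on each interval $[l\delta,(l+1)\delta]$. By~\eqref{eq:GNZ} and the invariance of $\mu$, almost surely none of the configurations $\Phi_{l\delta}\omega\setminus\{i\}$ lies in the exceptional set of Lemma~\ref{lem:short}(ii). This solution is therefore $\Phi_t(\omega\setminus\{i\})$.

Using~\eqref{eq:GNZ} again, we find that the density of such particles is at most $z\int\E[f_v]\,\gamma(v)\,dv$, where
\[
	f_v(\omega):=\1_{\{|tv-x_j(t)|>1 \text{ for all } j \text{ and all } t\geq0\}}.
\]
We show that $\E[f_v]=0$ for almost every $v$, by the spectral argument of Pugh and Shub~\cite{PughShub}.

Moving the origin of space-time to $(t,tv)$, with $t>0$, can only increase $f_v$ and preserves its mean. Hence $f_v$ is almost surely invariant under these shifts. Let $g$ be the indicator function of the event that $|x_j(0)|<1$ for some $j$, so that $f_vg=0$. Let $\Lambda$ be the spectral measure of $g$ for the unitary action of $\R^{1+d}$ on $L^2(\mu)$, and let $\cI$ be the $\sigma$-field of events invariant under all space-time shifts.

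The orthogonal projection onto the functions invariant in the direction $(1,v)$ is the spectral projection of the hyperplane $(1,v)^\perp$. A nonzero vector lies in this hyperplane only for a null set of $v$. By Fubini's theorem, $\Lambda((1,v)^\perp\setminus\{0\})=0$ for almost every $v$, and then the projection of $g$ is $\E[g\,|\,\cI]$. For such $v$,
\[
	0=\E[f_vg]=\E\big[f_v\,\E[g\,|\,\cI]\big].
\]
On the invariant event where $\E[g\,|\,\cI]=0$, all rational translates of $g$ vanish almost surely, so $\omega=\emptyset$. Thus $\E[g\,|\,\cI]>0$ and $f_v=0$ almost surely.

\textbf{Case two: finite classes with at least two particles.} Such a class $\cC$ is an isolated system. If $\bar x$ and $\bar v$ are its mean position and velocity, the virial
\[
	\sum_{j\in\cC}(x_j-\bar x)\cdot(v_j-\bar v)
\]
increases at the constant rate $\sum_{j\in\cC}|v_j-\bar v|^2>0$ between collisions and jumps by $q\geq0$ at each collision. On the other hand, by~\eqref{eq:stationary}, the law of the virial of the class of the tagged particle, set equal to zero if that class is infinite, does not depend on time. Hence this case has probability zero.
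\end{proof}

\section{The currents, their properties and the large-scale limit}\label{sec:currents}

\subsection*{The currents $J_\psi$}

From now on, $y=(t,x)$ is a point of $\R^{1+d}$, $B_r(y)$ is an open ball in $\R^{1+d}$, and $B_r:=B_r(0)$. To a collision of $i$ and $j$ at time $t$ we associate the \emph{link} $\{t\}\times[x_j(t),x_i(t)]$. The union $\cN$ of the world lines and the links is a locally finite graph embedded in $\R^{1+d}$. We identify each class with the corresponding connected component of $\cN$.

The mass measure is
\[
	m:=\sum_i\int\delta_{(t,x_i(t))}\,dt.
\]
Since the spheres do not overlap, every Borel set $A$ satisfies
\begin{equation}\label{eq:core}
	m(A)\leq C|A+B_1|.
\end{equation}
A \emph{collision invariant} is a function $\psi(v)=a+b\cdot v+c|v|^2$. Its current is the vector measure
\[
	J_\psi:=\sum_i\int\psi(v_i(t))\,(1,v_i(t))\,\delta_{(t,x_i(t))}\,dt+\sum_{\text{links}}\big(\psi(v_i^+)-\psi(v_i^-)\big)\,(0,x_i-x_j)\,\mathcal H^1|_{\text{link}}.
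\]
The contribution of a link does not change when $i$ and $j$ are exchanged. We have $|J_\psi|\leq C_\psi m_*$, where
\[
	m_*:=\sum_i\int w(v_i(t))^{3/2}\,\delta_{(t,x_i(t))}\,dt+\sum_{\text{links}}\big(w(v_i^-)+w(v_j^-)\big)\,\mathcal H^1|_{\text{link}}.
\]
By~\eqref{eq:transport} and~\eqref{eq:rate}, $m_*$ is a stationary random measure of finite intensity.

Let $T$ be the matrix with rows $J_1,J_{v_1},\dots,J_{v_d}$, the currents of mass and of the $d$ components of momentum. Its density is $(1,v)\otimes(1,v)$ on the world lines and $q\,(0,n)\otimes(0,n)$ on the links. In particular, $T$ is symmetric and nonnegative.

We call $S\subset\cN$ \emph{admissible} if it is a locally finite union of intervals of world lines and of whole links and if, at each collision, the link and the two outgoing world lines are either all in $S$ or all outside $S$.

\begin{lemma}\label{lem:div}
If $S$ is admissible, then
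\[
	\dv(\1_SJ_\psi)=\sum\pm\,\psi(v_j(t^-))\,\delta_{(t,x_j(t))},
\]
where the sum runs over the pairs $(j,t)$ such that the world line of $j$ enters $(+)$ or leaves $(-)$ the set $S$ at time $t$.
\end{lemma}

\begin{proof}
On each edge the current is constant and tangent, so the divergence is a sum of Dirac masses at the endpoints. Let $s^\pm\in\{0,1\}$ indicate whether $j$ is in $S$ just after and just before time $t$. At $(t,x_j(t))$, the outgoing line contributes $s^+\psi(v_j^+)$ and the incoming line contributes $-s^-\psi(v_j^-)$. The link, if there is one, contributes $-s^+(\psi(v_j^+)-\psi(v_j^-))$. The total is $(s^+-s^-)\psi(v_j^-)$.
\end{proof}

Consider a point of a world line at which no collision takes place. Its \emph{future} is the set of points that can be reached from it by a path in $\cN$ along which time does not decrease. The future of $(0,x_i(0))$ contains $(t,x_j(t))$, for $t\geq0$, exactly when $j\in\cF_i(t)$. A future is admissible, world lines never leave it, and its boundary relative to $\cN$ consists of the points where they enter it.

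\subsection*{Averages over a class}

A class $\cC$ is \emph{thick} if $\limsup_{L\to\infty}L^{-d-1}m(\cC\cap B_L)>0$. We prove in Section~\ref{sec:large} that all classes are thick. For a measure $\nu$ and an integer $M\geq1$, let
\[
	[\nu]_M(y):=\frac{\nu(B_M(y))}{|B_M|}.
\]
We say that $\nu$ \emph{has mean} $\bar\nu$ if
\[
	\lim_{M\to\infty}\limsup_{L\to\infty}\fint_{B_L}\big|[\nu]_M-\bar\nu\big|\,dy=0.
\]
When $\nu\geq0$, this implies that $L^{-d-1}\nu(L\,\cdot)$ converges vaguely to $\bar\nu\,dy$.

\begin{lemma}\label{lem:ergodic}
Almost surely, $m_*$ has a finite mean and every thick class $\cC$ has the following properties.

(i) For each collision invariant $\psi$, $\1_\cC J_\psi$ has a mean $\bar J_\psi\in\R^{1+d}$.

(ii) The linear map $\psi\mapsto\bar J_\psi$ is onto, and the time component of $\bar J_\psi$ is positive if $\psi\geq0$ and $\psi\not\equiv0$.

(iii) Let $X_{M,R}$ be the set of $y$ such that $\cC\cap B_M(y)$ meets more than one component of $\cN\cap B_R(y)$. Then, for each $M$,
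\[
	\lim_{R\to\infty}\limsup_{L\to\infty}\frac{|X_{M,R}\cap B_L|}{|B_L|}=0.
\]
\end{lemma}

\begin{proof}
Given $\omega$, attach independent uniform labels in $[0,1]$ to the classes. The labels are almost surely distinct, and the labelled graph is stationary under space-time shifts. We decompose its law into ergodic components. In almost every component, $m_*$ has finite intensity and the almost sure statements made so far hold. We work in such a component.

There, every stationary random measure $\nu$ whose total variation has finite intensity has almost surely the mean $\bar\nu=\E\,\nu([0,1)^{1+d})$. Indeed, by the pointwise ergodic theorem, the limit in $L$ equals $\E|[\nu]_M(0)-\bar\nu|$, and this tends to zero as $M\to\infty$ by the mean ergodic theorem; see~\cite[Chapter 6]{Krengel}.

For $A\subset[0,1]$, let $\lambda(A)$ be the intensity of the restriction of $m$ to the classes with label in $A$. This defines a finite deterministic measure. If a class has label $a$, its upper density is at most $\lambda(A)$ for every interval $A\ni a$ with rational endpoints, and hence at most $\lambda(\{a\})$. The label of a thick class is therefore one of the countably many atoms of $\lambda$. For each atom $a$, the class $\cC_a$ with that label is a stationary random set, which is almost surely nonempty by ergodicity. This proves (i).

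For (ii), let $\bar T$ be the mean of $\1_{\cC_a}T$. If $\xi\cdot\bar T\xi=0$, then the nonnegative measure $\xi\cdot T\xi$ vanishes on $\cC_a$, so that $\xi\perp(1,v_j(0))$ for all $j\in\cC_a$. By Lemma~\ref{lem:infinite}, the class contains $d+1$ particles, and their initial velocities are affinely independent. Hence $\xi=0$ and $\bar T$ is invertible. Similarly, if $\psi\geq0$ and the time component of $\bar J_\psi$ vanishes, then $\psi(v_j(0))=0$ for all $j\in\cC_a$. A nonnegative collision invariant with two zeros vanishes identically.

For (iii), note that only finitely many edges of the connected graph $\cC_a$ meet $B_M$. The probability that $0\in X_{M,R}$ thus tends to zero as $R\to\infty$. By the ergodic theorem, this probability is the density of $X_{M,R}$.
\end{proof}

For a thick class, let $\rho_\cC>0$ be the time component of $\bar J_1$, which is the mean of $\1_\cC m$. The collision invariants with $\inf(\psi/w)>0$ form an open convex cone. By (ii), so does their image, and we may define $K_\cC$ by
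\begin{equation}\label{eq:cone}
	\Gamma_\cC:=\{\bar J_\psi:\ \inf(\psi/w)>0\}=\{(t,tu):\ t>0,\ u\in K_\cC\}.
\end{equation}
The set $K_\cC$ is nonempty, open and convex. It is bounded because, by (ii) and compactness, the time component of $\bar J_\psi$ has a positive minimum over the nonnegative invariants of unit norm.

\subsection*{The large-scale limit}

The rest of this section is deterministic. We fix a realization for which Lemma~\ref{lem:ergodic} holds, and constants may depend on it.

\begin{prop}\label{prop:limit}
Let $\cC$ be thick, let $F_k\subset\cC$ be futures and let $L_k\to\infty$. There is a measurable set $\Sigma\subset\R^{1+d}$ such that, along a subsequence,
\[
	L_k^{-d-1}\,m(F_k\cap L_k\,\cdot)\to\rho_\cC\1_\Sigma\,dy\qquad\text{vaguely}.
\]
Moreover, if $y$ is a density point of $\Sigma$, then so is every point of $y+\Gamma_\cC$.
\end{prop}

\begin{proof}
\textbf{Step one: the number of entry points.} Let $\nu_k:=\dv(\1_{F_k}J_w)$. By Lemma~\ref{lem:div}, this is a nonnegative measure that gives mass at least $1$ to each entry point of $F_k$, and $|\dv(\1_{F_k}J_\psi)|\leq C_\psi\nu_k$. Testing against a cutoff function, we find, for $r\geq1$,
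\begin{equation}\label{eq:entries}
	\nu_k(B_r)\leq\frac Cr\,m_*(B_{2r})\leq Cr^d.
\end{equation}

\textbf{Step two: replacing the currents by their means.} Let $\sigma_{k,M}(y)$ be $1$ if $F_k$ meets $B_M(y)$ and $0$ otherwise. Fix $R>M$, and suppose that $y\notin X_{M,R}$ and that $B_R(y)$ contains no entry point. Then $\cC\cap B_M(y)$ is either contained in $F_k$ or disjoint from it, so that
\[
	[\1_{F_k}J_\psi]_M(y)=\sigma_{k,M}(y)\,[\1_\cC J_\psi]_M(y).
\]
Fix $a\geq1$. By~\eqref{eq:entries} and Lemma~\ref{lem:ergodic}(iii), the remaining points occupy a fraction of $B_{aL_k}$ that tends to zero as $k\to\infty$ and then $R\to\infty$. At these points we use the bound
\[
	\big|[\1_{F_k}J_\psi]_M\big|\leq C_\psi\bar m_*+C_\psi\big|[m_*]_M-\bar m_*\big|.
\]
Since $\1_\cC J_\psi$ and $m_*$ have means, it follows that
\[
	\lim_{M\to\infty}\ \sup_{a\geq1}\ \limsup_{k\to\infty}\fint_{B_{aL_k}}\big|[\1_{F_k}J_\psi]_M-\sigma_{k,M}\bar J_\psi\big|\,dy=0.
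\]
By a diagonal argument, we may choose $M_k\to\infty$, with $M_k/L_k\to0$, such that the functions
\[
	\sigma_k(y):=\sigma_{k,M_k}(L_ky)\qquad\text{and}\qquad J^k_\psi(y):=[\1_{F_k}J_\psi]_{M_k}(L_ky)
\]
satisfy, for every $\psi$,
\begin{equation}\label{eq:replace}
	J^k_\psi-\sigma_k\bar J_\psi\to0\quad\text{in } L^1_{\rm loc}.
\end{equation}
In addition, $\dv J^k_\psi$ is bounded in $L^1_{\rm loc}$ by~\eqref{eq:entries}, and it is nonnegative if $\psi\geq0$.

\textbf{Step three: compactness.} By Lemma~\ref{lem:ergodic}(ii), each coordinate vector of $\R^{1+d}$ equals $\bar J_\psi$ for some $\psi$. Taking the divergence in~\eqref{eq:replace}, we obtain, for $\zeta\in C_c^\infty(\R^{1+d})$ and $l=0,\dots,d$,
\[
	\partial_l(\zeta\sigma_k)=f_{k,l}+\dv g_{k,l}.
\]
Here $f_{k,l}$ and $g_{k,l}$ belong to $L^\infty$ and are supported in $\supp\zeta$. As $k\to\infty$, $f_{k,l}$ is bounded in $L^1$ and $g_{k,l}\to0$ in $L^1$. If $G$ is the fundamental solution of the Laplacian in $\R^{1+d}$, then
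\[
	\zeta\sigma_k=\sum_l\partial_lG*f_{k,l}+\sum_l\partial_l\dv(G*g_{k,l}).
\]
The first sum is precompact in $L^1_{\rm loc}$, because $\nabla G$ is locally integrable. The second tends to zero in measure, by the weak $(1,1)$ inequality for singular integrals~\cite{Stein}. Since $\sigma_k$ takes only the values $0$ and $1$, a subsequence converges in $L^1_{\rm loc}$ to the indicator function of a set $\Sigma$.

\textbf{Step four: the limit.} The time component of $J^k_1$ is the measure in the statement, averaged over balls of radius $M_k/L_k\to0$. The convergence therefore follows from~\eqref{eq:replace}.

If $\psi\geq0$, letting $k\to\infty$ in $\dv J^k_\psi\geq0$ gives $\bar J_\psi\cdot\nabla\1_\Sigma\geq0$ in the sense of distributions. Hence, for each $r>0$, the function $y\mapsto|\Sigma\cap B_r(y)|$ is nondecreasing in every direction of $\Gamma_\cC$. This proves the last claim.
\end{proof}

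We call a future $F\subset\cC$ \emph{full} if $\cC$ is thick and
\[
	m\big((\cC\setminus F)\cap\Gamma_\cC\cap B_L\big)=o(L^{d+1})\qquad\text{as } L\to\infty.
\]
This notion does not depend on the origin of space-time. Indeed, by~\eqref{eq:core}, translating the convex cone $\Gamma_\cC$ changes the left hand side by $O(L^d)$.

\begin{lemma}\label{lem:persist}
For every class $\cC$ and every $\kappa>0$, there exists $L_0$ such that any future $F\subset\cC$ satisfying
\begin{equation}\label{eq:macro}
	m(F\cap B_L)\geq\kappa L^{d+1}
\end{equation}
for some $L\geq L_0$ is full.
\end{lemma}

\begin{proof}
If $\cC$ is not thick, then~\eqref{eq:macro} is impossible for large $L$. Otherwise, we decrease $\kappa$ so that $2^{d+1}\kappa<\rho_\cC|\Gamma_\cC\cap B_1|$.

We claim that there is $L_0$ such that, for every $L\geq L_0$ and every future in $\cC$, \eqref{eq:macro} implies the same inequality with $2L$ in place of $L$. If not, apply Proposition~\ref{prop:limit} to a sequence of counterexamples. The limit satisfies
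\[
	\rho_\cC|\Sigma\cap B_1|\geq\kappa\qquad\text{and}\qquad\rho_\cC|\Sigma\cap B_2|\leq2^{d+1}\kappa.
\]
By the first inequality, $\Sigma$ has a density point in $B_1$. Then $|\Sigma\cap B_2|\geq|\Gamma_\cC\cap B_1|$, which contradicts the second.

Now let $F$ satisfy~\eqref{eq:macro} for some $L\geq L_0$. Iterating the claim gives $m(F\cap B_r)\geq\kappa(r/2)^{d+1}$ for all $r\geq L$. Apply Proposition~\ref{prop:limit} with $F_k=F$ and any $L_k\to\infty$. The limit $\Sigma$ has density points arbitrarily close to the origin, and so it contains almost all of the open cone $\Gamma_\cC$. Since $\1_\cC m$ has mean $\rho_\cC$, we conclude that $F$ is full.
\end{proof}

\section{Large clusters and the proof of Theorem~\ref{thm:filling}}\label{sec:large}

Let $\cE_{L,\kappa}$ be the event that the class of the tagged particle $i$ contains a future $F$ with
\[
	m\big(F\cap B_L((0,x_i(0)))\big)\geq\kappa L^{d+1}.
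\]
Starting a future earlier on the same world line enlarges it, so it suffices here to consider the countably many futures that start at rational times.

\begin{prop}\label{prop:large}
For every $\eta>0$, there exists $\kappa>0$ such that $\limsup_{L\to\infty}\Pz(\cE_{L,\kappa})\geq1-\eta$.
\end{prop}

We first deduce the theorems from this proposition.

\subsection*{The lower bounds}

\begin{proof}[Proof of Theorem~\ref{thm:filling}]
For rational $t$, let $g_i(t)$ be $1$ if the future of $(t,x_i(t))$ is full and $0$ otherwise. A future that contains a full future is full, so $g_i$ is nonincreasing. By~\eqref{eq:stationary}, the law of $g_i(t)$ does not depend on $t$. Hence, almost surely, every $g_i$ is constant.

If $i$ and $j$ collide between the rational times $s<t$, then the future of $(s,x_i(s))$ contains that of $(t,x_j(t))$. Thus $g_i\geq g_j$ and, by symmetry, $g_i=g_j$. It follows that, if $g_i=0$, the class of $i$ contains no full future. In that case Lemma~\ref{lem:persist}, with $2^{-d-1}\kappa$ in place of $\kappa$, shows that $\cE_{L,\kappa}$ fails for all large $L$, because $B_L((0,x_i(0)))\subset B_{2L}$. By Fatou's lemma, for every $\kappa>0$,
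\[
	\limsup_{L\to\infty}\Pz(\cE_{L,\kappa})\leq\Pz(g_i=1).
\]
Proposition~\ref{prop:large} now gives $\Pz(g_i=1)=1$. In other words, almost surely, every class is thick and the future of $(0,x_i(0))$ is full for every $i$.

It remains to pass from space-time averages to a fixed time. Because of the hard core, it is enough to treat nonnegative $\varphi\in C_c^1(K_\cC)$. Let $r>0$ be so small that $[1-r,1+r]\times\supp\varphi\subset\Gamma_\cC$, and set
\[
	H_L(s):=L^{-d}\sum_{j\in\cF_i(Ls)}\varphi\Big(\frac{x_j(Ls)}{L}\Big).
\]
Since the future of $(0,x_i(0))$ is full, the averages of $H_L$ over $[1-r,1]$ and over $[1,1+r]$ both converge to $\rho_\cC\int\varphi$. The jumps of $H_L$ are nonnegative. The variation of its continuous part on $[1-r,1+r]$ is at most
\[
	\|\nabla\varphi\|_\infty\,L^{-d-1}\,m_*\big(L([1-r,1+r]\times\supp\varphi)\big),
\]
whose upper limit is at most $Cr$. Comparing $H_L(1)$ with the two averages, we obtain
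\[
	\limsup_{L\to\infty}\Big|H_L(1)-\rho_\cC\int\varphi\,dx\Big|\leq Cr,
\]
and we let $r\to0$. The same argument applies with $\cC$ in place of $\cF_i(Ls)$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:growth}]
By Theorem~\ref{thm:filling}, $\liminf_{t\to\infty}t^{-d}|\cF_i(t)|\geq\rho_\cC|K_\cC|>0$, where $\cC$ is the class of $i$. The bound on the mean follows from Fatou's lemma and $|\cF_i(t)|\geq1$.
\end{proof}

\subsection*{The choice of scales}

The proof of Proposition~\ref{prop:large} is carried out at scales over which the backward clusters grow, on average, by a bounded factor. Weighting each particle by its energy allows us to control fast particles without losing a logarithm. Let
\[
	h(t):=\big\langle w(v_i(t))\log|\cB_i(t)|\big\rangle.
\]

\begin{lemma}\label{lem:scales}
For $0\leq s<t$,
\begin{equation}\label{eq:h}
	h(t)-h(s)=\Big\langle\sum_{s<\tau\leq t}w(v_i(\tau^-))\log\frac{|\cB_i(\tau)|}{|\cB_i(\tau^-)|}\Big\rangle,
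\end{equation}
where the sum runs over the collision times of $i$. Moreover, there is $C_*$ such that $h(2L)-h(L)\leq C_*$ for arbitrarily large $L$.
\end{lemma}

\begin{proof}
The upper bound in Theorem~\ref{thm:growth} gives $\langle|\cB_i(t)|\rangle\leq Ct^{d+1}$ for $t\geq2$. The function $(1+\log x)^2$ is concave on $[1,\infty)$, and $v_i(t)$ is Gaussian by~\eqref{eq:stationary}. The Cauchy-Schwarz and Jensen inequalities then yield $0\leq h(t)\leq C\log t$. In particular $h(2^k)\leq Ck$, which proves the second claim.

For the identity, fix $R>0$ and let $b_i:=\min(\log|\cB_i|,R)$. The product $w(v_i)b_i$ changes only at the collisions of $i$, where its jump is
\[
	w(v_i^-)\,(b_i^+-b_i^-)+\big(w(v_i^+)-w(v_i^-)\big)\,b_i^+.
\]
Just after $i$ and $j$ collide, they have the same backward cluster. Since energy is conserved, the second term changes sign when $i$ and $j$ are exchanged. Its sum over $(s,t]$ is absolutely integrable by~\eqref{eq:rate}, and so it has mean zero by~\eqref{eq:transport}. This proves~\eqref{eq:h} with truncated logarithms. Since $b_i$ and $b_i^+-b_i^-$ are nondecreasing in $R$, we conclude by monotone convergence.
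\end{proof}

\subsection*{The random partition}

The isoperimetric inequality comes from the following result.

\begin{theorem}[Serre, Theorem 2.3 of~\cite{Serre1}]\label{thm:serre}
Let $A$ be a bounded, compactly supported field of nonnegative symmetric $(1+d)\times(1+d)$ matrices on $\R^{1+d}$, whose row-wise divergence is a finite measure with total mass $\|\Dv A\|$. Then, for a constant $C$ depending only on $d$,
\[
	\int(\det A)^{1/d}\,dy\leq C\,\|\Dv A\|^{(d+1)/d}.
\]
\end{theorem}

\begin{proof}[Proof of Proposition~\ref{prop:large}]
\textbf{Step one: regular points.} For a point $y$ on a world line, let $\cN_M(y)$ be the component of $\cN\cap B_M(y)$ that contains it. We call $y$ \emph{$M$-regular} if
\[
	T(\cN_M(y))\geq M^{-1}I.
\]
The class of $i$ contains $d+1$ particles with affinely independent initial velocities. Therefore $(0,x_i(0))$ is almost surely $M$-regular for all large $M$. We fix $M$ so that this has $\Pz$-probability at least $1-\eta/2$.

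Let $L>8M$ be one of the scales of Lemma~\ref{lem:scales}, and set
\[
	y_L:=(3L/2,0),\qquad Q:=B_{L/2}(y_L),\qquad Q':=B_{L/8}(y_L).
\]
Choose $\zeta\in C_c^\infty(Q)$ with $0\leq\zeta\leq1$, $\zeta=1$ on $B_{L/4}(y_L)$ and $|\nabla\zeta|\leq C/L$. The constants below are deterministic. They may depend on $M$, but not on $L$ or $\kappa$.

\textbf{Step two: the cells.} Give the particles independent uniform marks in $[0,1]$, which we include in $\E$. For $t\geq0$, let $\ell_i(t)$ be the member of $\cB_i(t)$ with the smallest mark. It changes only at the collisions of $i$, and the two partners of a collision have the same value of $\ell$ just after it.

For each particle $o$, let the cell $S_o$ consist of the points $(t,x_i(t))$ with $\ell_i(t)=o$, together with the links just after which both partners have $\ell=o$. The cells are admissible and partition $\cN\cap\{t\geq0\}$. The cell $S_o$ is contained in the future of $(0,x_o(0))$.

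The boundaries of the cells are recorded by the measure
\[
	\nu:=\sum_i\ \sum_{\tau>0:\ \ell_i(\tau)\neq\ell_i(\tau^-)}w(v_i(\tau^-))\,\delta_{(\tau,x_i(\tau))}.
\]
Given $\omega$, the probability that $\ell_i$ changes at the collision time $\tau$ is
\[
	1-\frac{|\cB_i(\tau^-)|}{|\cB_i(\tau)|}\leq\log\frac{|\cB_i(\tau)|}{|\cB_i(\tau^-)|}.
\]
Hence, by~\eqref{eq:transport} and Lemma~\ref{lem:scales},
\begin{equation}\label{eq:boundary}
	\E\,\nu(Q)\leq CL^d\big(h(2L)-h(L)\big)\leq CL^d.
\end{equation}
At each change of $\ell_i$, a world line leaves one cell and enters another. Since $|(1,v)|\leq w(v)$, Lemma~\ref{lem:div} shows that the numbers $D_o:=\|\Dv(\zeta\1_{S_o}T)\|$ satisfy
\begin{equation}\label{eq:sumD}
	\E\sum_oD_o\leq2\,\E\,\nu(Q)+\frac CL\,\E\,m_*(Q)\leq CL^d.
\end{equation}

\textbf{Step three: the isoperimetric inequality.} Let $G_o$ be the set of $M$-regular points $y\in S_o\cap Q'$ with $\nu(B_M(y))=0$. For such $y$, the set $\cN_M(y)$ is contained in $S_o$ and $\zeta=1$ on it. The field
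\[
	A_o(y):=(\zeta\1_{S_o}T)\big(B_{M+1}(y)\big)
\]
therefore satisfies $A_o\geq M^{-1}I$ on $G_o+B_1$. It is bounded, compactly supported, symmetric and nonnegative, and $\|\Dv A_o\|\leq|B_{M+1}|D_o$. Theorem~\ref{thm:serre} and~\eqref{eq:core} give
\begin{equation}\label{eq:iso}
	m(G_o)^{d/(d+1)}\leq C\,|G_o+B_1|^{d/(d+1)}\leq CD_o.
\end{equation}

\textbf{Step four: most points lie in large cells.} Call $o$ \emph{small} if $m(G_o)<\kappa L^{d+1}$. For small $o$, \eqref{eq:iso} implies $m(G_o)\leq C\kappa^{1/(d+1)}LD_o$. Summing and using~\eqref{eq:sumD}, we find
\begin{equation}\label{eq:small}
	\E\sum_{o\text{ small}}m(G_o)\leq C\kappa^{1/(d+1)}L^{d+1}.
\end{equation}
Suppose that $y=(t,x_i(t))$ belongs to $G_o$ and that $o$ is not small. The future of $(0,x_o(0))$ lies in the class of $i$ and contains $G_o\subset B_L(y)$. Thus $(\Phi_t\omega,i)\in\cE_{L,\kappa}$.

By~\eqref{eq:transport} and~\eqref{eq:stationary}, the points $(t,x_i(t))\in Q'$ with $(\Phi_t\omega,i)\notin\cE_{L,\kappa}$ have expected mass $\rho|Q'|(1-\Pz(\cE_{L,\kappa}))$. Each of them is of one of three kinds. It may fail to be $M$-regular, and such points have expected mass at most $\rho|Q'|\eta/2$. It may lie within distance $M$ of an atom of $\nu$, and such points have expected mass at most $CL^d$, by~\eqref{eq:core} and~\eqref{eq:boundary}. Otherwise it is counted in~\eqref{eq:small}. Dividing by $\rho|Q'|$, we arrive at
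\[
	1-\Pz(\cE_{L,\kappa})\leq\frac\eta2+\frac CL+C\kappa^{1/(d+1)}.
\]
We conclude by taking $\kappa$ small and letting $L\to\infty$ along the scales of Lemma~\ref{lem:scales}.
\end{proof}

\section{The speed of the cluster}\label{sec:speed}

\begin{proof}[Proof of Proposition~\ref{prop:speed}]
We write $\bar J^\cC_\psi$ to indicate the class. Since all classes are thick, in each ergodic component they are exactly the countably many stationary sets $\cC_a$ from the proof of Lemma~\ref{lem:ergodic}. Summing their intensities, which are dominated by that of $m_*$, gives
\[
	\E\sum_\cC\bar J^\cC_\psi=\E\,J_\psi\big([0,1)^{1+d}\big).
\]
The spatial parts of $J_1$ and $J_{|v|^2}$ change sign under time reversal, so their expectations vanish. The spatial block of the intensity of $T$ is $P$. Therefore, for $\psi(v)=|v+k|^2$,
\[
	\E\sum_\cC\bar J^\cC_\psi=\big(\rho(d+|k|^2),\ 2Pk\big).
\]
Take $k=\sqrt d\,\xi$. By Lemma~\ref{lem:ergodic}(ii) and~\eqref{eq:cone}, $\bar J^\cC_\psi=\alpha_\cC(1,u_\cC)$ with $\alpha_\cC>0$ and $u_\cC\in\overline{K_\cC}$. The last identity implies that
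\[
	\E\sum_\cC\alpha_\cC\Big(u_\cC\cdot\xi-\frac{\xi\cdot P\xi}{\rho\sqrt d}\Big)=0.
\]
With positive probability, one of the terms is nonnegative. Since $P\geq\rho I$, the first claim follows.

Now let $\mu$ be ergodic and rotation invariant. Consider the finite atomic measure $\sum_\cC\rho_\cC\,\delta_{\bar J^\cC}$ on the finite-dimensional space of linear maps $\psi\mapsto\bar J_\psi$. It does not change when $\omega$ is translated, so it is deterministic. It is then invariant under the action of $SO(d)$, because the law of the trajectories is.

The orbit of an atom is connected and finite, and hence it is a single point. Consequently, every $K_\cC$ is invariant under rotations. Being also nonempty, bounded, open and convex, it is a ball centered at the origin. Finally, $P=pI$ and the set of radii is deterministic, so the first claim gives the bound on one of them.
\end{proof}

\appendix

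\section{Appendix: The estimates~\eqref{eq:rate} and~\eqref{eq:static}}

\subsection*{The collision rate~\eqref{eq:rate}}

Suppose that $i$ and $j$ collide at a time in $(l/N,(l+1)/N]$. If $N$ is large, both move freely from time $l/N$ until the collision, so that $|x_i-x_j|\leq1+|v_i-v_j|/N$ at time $l/N$. Since $i$ has finitely many collisions in $(0,1]$, the sum in~\eqref{eq:rate} is at most
\[
	\liminf_{N\to\infty}\ \sum_{l=0}^{N-1}\ \sum_{j\neq i}\big(w(v_i)+w(v_j)\big)\,\1_{\{1\leq|x_i-x_j|\leq1+|v_i-v_j|/N\}}\Big|_{t=l/N}.
\]
By Fatou's lemma, \eqref{eq:stationary} and~\eqref{eq:ruelle}, its mean is bounded by
\[
	\liminf_{N\to\infty}\ CN\iint\big(w(v)+w(v')\big)\Big(\Big(1+\frac{|v-v'|}{N}\Big)^d-1\Big)\gamma(v)\gamma(v')\,dv\,dv'<\infty.
\]

\subsection*{The exponential moment in~\eqref{eq:static}}

At most $C^k$ of the sets $A$ in the definition of $W$ consist of $k$ cubes, and each of them contains at most $Ck$ centers, with $C$ depending only on $d$. The velocities are independent of each other and of the positions. Thus
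\[
	\E\,e^W\leq1+\sum_{k\geq1}C^ke^{-C_0k}\Big(\int e^{|v|}\gamma(v)\,dv\Big)^{Ck},
\]
which is at most $2$ when $C_0$ is large.

\subsection*{The tight sequences in~\eqref{eq:static}}

On a tight sequence of length $k$, the quantity $\exp\big(k-\e^{-1}\sum_{l<k}(|x_{i_{l+1}}-x_{i_l}|-1)\big)$ is at least $1$. By~\eqref{eq:ruelle} and the hard core, the expected number of such sequences is at most
\[
	(ez)^k\Big(\int_{|x|\geq1}e^{-(|x|-1)/\e}\,dx\Big)^{k-1}\leq ez\,(Cz\e)^{k-1}.
\]
It suffices to choose $\e\in(0,1)$ with $Cz\e\leq e^{-1}$.

\begin{thebibliography}{99}

\bibitem{Alexander} R.~Alexander. Time evolution for infinitely many hard spheres. \emph{Comm. Math. Phys.}, 49:217--232, 1976.

\bibitem{Allard} W.~K. Allard. An integrality theorem and a regularity theorem for surfaces whose first variation with respect to a parametric elliptic integrand is controlled. In \emph{Proc. Sympos. Pure Math.}, volume 44, pages 1--28. Amer. Math. Soc., 1986.

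\bibitem{APST} K.~Aoki, M.~Pulvirenti, S.~Simonella, and T.~Tsuji. Backward clusters, hierarchy and Wild sums for a hard sphere system in a low-density regime. \emph{Math. Models Methods Appl. Sci.}, 25:995--1010, 2015.

\bibitem{BT} R.~Baldasso and A.~Teixeira. Spread of an infection on the zero range process. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 56:1898--1928, 2020.

\bibitem{BGSS} T.~Bodineau, I.~Gallagher, L.~Saint-Raymond, and S.~Simonella. Cluster expansion for a dilute hard sphere gas dynamics. \emph{J. Math. Phys.}, 63:073301, 2022.

\bibitem{Broder} A.~Z. Broder. On the resemblance and containment of documents. In \emph{Compression and Complexity of Sequences}, pages 21--29. IEEE, 1997.

\bibitem{BK} R.~M. Burton and M.~Keane. Density and uniqueness in percolation. \emph{Comm. Math. Phys.}, 121:501--505, 1989.

\bibitem{BCDM} P.~Butt\`a, E.~Caglioti, S.~Di~Ruzza, and C.~Marchioro. On the propagation of a perturbation in an anharmonic system. \emph{J. Stat. Phys.}, 127:313--325, 2007.

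\bibitem{CKR} G.~Calinescu, H.~Karloff, and Y.~Rabani. Approximation algorithms for the 0-extension problem. \emph{SIAM J. Comput.}, 34:358--372, 2005.

\bibitem{Cohen} E.~Cohen. Size-estimation framework with applications to transitive closure and reachability. \emph{J. Comput. System Sci.}, 55:441--453, 1997.

\bibitem{FRT} J.~Fakcharoenphol, S.~Rao, and K.~Talwar. A tight bound on approximating arbitrary metrics by tree metrics. \emph{J. Comput. System Sci.}, 69:485--497, 2004.

\bibitem{GKSZ} A.~Gabrielov, V.~Keilis-Borok, Ya.~Sinai, and I.~Zaliapin. Statistical properties of the cluster dynamics of the systems of statistical mechanics. In \emph{Boltzmann's Legacy}, pages 203--215. Eur. Math. Soc., 2008.

\bibitem{KLA} M.~Kafker, G.~G. Louw, and X.~D. Arsiwalla. Thermal relaxation, glassy dynamics, and collision connectivity in hard sphere systems. arXiv:2612.12025, 2026.

\bibitem{KS1} H.~Kesten and V.~Sidoravicius. The spread of a rumor or infection in a moving population. \emph{Ann. Probab.}, 33:2402--2462, 2005.

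\bibitem{KS2} H.~Kesten and V.~Sidoravicius. A shape theorem for the spread of an infection. \emph{Ann. of Math.}, 167:701--766, 2008.

\bibitem{Krengel} U.~Krengel. \emph{Ergodic Theorems}. de Gruyter, 1985.

\bibitem{LT} G.~Last and H.~Thorisson. Invariant transports of stationary random measures and mass-stationarity. \emph{Ann. Probab.}, 37:790--813, 2009.

\bibitem{MPPT} C.~Marchioro, A.~Pellegrinotti, M.~Pulvirenti, and L.~Triolo. Velocity of a perturbation in infinite lattice systems. \emph{J. Stat. Phys.}, 19:499--510, 1978.

\bibitem{NZ} X.~X. Nguyen and H.~Zessin. Integral and differential characterizations of the Gibbs process. \emph{Math. Nachr.}, 88:105--115, 1979.

\bibitem{PSW} R.~I.~A. Patterson, S.~Simonella, and W.~Wagner. Kinetic theory of cluster dynamics. \emph{Phys. D}, 335:26--32, 2016.

\bibitem{PughShub} C.~Pugh and M.~Shub. Ergodic elements of ergodic actions. \emph{Compositio Math.}, 23:115--122, 1971.

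\bibitem{PS} M.~Pulvirenti and S.~Simonella. On the cardinality of collisional clusters for hard spheres at low density. \emph{Discrete Contin. Dyn. Syst.}, 41:3903--3914, 2021.

\bibitem{Ruelle} D.~Ruelle. \emph{Statistical Mechanics: Rigorous Results}. Benjamin, 1969.

\bibitem{Serre1} D.~Serre. Divergence-free positive symmetric tensors and fluid dynamics. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 35:1209--1234, 2018.

\bibitem{Serre2} D.~Serre. Hard spheres dynamics: weak vs strong collisions. \emph{Arch. Ration. Mech. Anal.}, 240:243--264, 2021.

\bibitem{Sinai} Ya.~G. Sinai. The construction of cluster dynamics for dynamical systems of statistical mechanics. \emph{Vestnik Moskov. Univ. Ser. I Mat. Meh.}, 29:152--158, 1974.

\bibitem{Stein} E.~M. Stein. \emph{Singular Integrals and Differentiability Properties of Functions}. Princeton University Press, 1970.

\end{thebibliography}

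\end{document}
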